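# Car-Parrinello molecular dynamics on any isolated excited state surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Car-Parrinello equations for an arbitrary isolated root of the random phase approximation (RPA), with full orbital relaxation in the forces. Higher roots are saddle points, and we stabilize them by a gyroscopic coupling between two copies of the electronic variables. After initialization the method needs no lower roots, virtual orbitals, holonomic constraints or iterative solutions. An explicit, reversible, symplectic step costs six gradient evaluations, whichever root is followed. We prove that trajectories and forces differ from the Born-Oppenheimer ones by $O(\mu)$ on fixed time intervals, where $\mu$ is the fictitious mass. The bound is uniform in the basis cutoff $E_c$ and holds for time steps of order $\sqrt{\mu/E_c}$. We also bound from below the frequency bandwidth of any fictitious dynamics built polynomially from an indefinite Hessian. The gyroscopic equations attain this bound asymptotically, including its constant.

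**Pacs**: 71.15.Pd, 31.50.Df, 31.15.xv

## I. Introduction

The method of Car and Parrinello (CP) [1] replaces repeated optimization of the electronic variables $y$ by a fictitious motion,

$$\mu\ddot y=-\partial_yF(y,R),\qquad \ddot R=-\partial_RF(y,R),\tag{1}$$

where $R$ denotes mass-weighted nuclear coordinates. Bittner and Kosov [2] extended it to excited states. They took $F$ to be the Hartree-Fock (HF) energy plus an RPA frequency $\omega$, and included the RPA amplitudes in $y$.

Their equations have three limitations.

1. The RPA functional is minimized only by the lowest root [3]. A single amplitude vector started near a higher root leaves it exponentially fast.
2. The HF orbitals do not make $E_{HF}+\omega$ stationary. Keeping the orbital derivative of $\omega$ in Eq. (1) changes the surface, and dropping it omits part of the force. Neither error vanishes with $\mu$.
3. The virtual orbitals must be recomputed by diagonalization.

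Later work addressed these points within iterative schemes. Exact gradients follow from a Z-vector equation [4], and virtual orbitals can be avoided [5]. Extended Lagrangian RPA dynamics [6] relaxes the convergence thresholds, but still needs Davidson iterations at each step. Iteration-free dynamics exists for other models, namely the lowest open-shell singlet [7] and, with one diagonalization per step, $\Delta$SCF states [8].

Saddle points are usually reached by computing their unstable modes [9] or by squaring an operator or gradient [10]. Squaring makes the range of fictitious frequencies linear in the cutoff, as it is in Ehrenfest-type dynamics [11]. The convergence theorems for fictitious masses in Refs. [12,13] concern minima.

In this paper we remove all three limitations and keep the square-root dependence on the cutoff of ground state CP dynamics. To our knowledge this is the first iteration-free dynamics proved to converge to relaxed RPA trajectories, and the first CP convergence theorem at saddle points of arbitrary index.

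Two ingredients are borrowed. Gyroscopic stabilization goes back to Kelvin and Tait [14], and magnetic forces have been used in min-max optimization [15]. Replacing an adjoint equation by finite differences in a coupling strength is known as equilibrium propagation [16]. The difficulty in combining them is that the differences amplify the undamped electronic oscillations by $\mu^{-1/2}$, and the nuclei feed the resulting error back to the electrons.

Section II gives the general equations and Sec. III specializes them to the RPA. Section IV treats a solvable model and the efficiency of the method. The proofs are in the Appendices.

## II. Classical equations of motion for stationary excited states

Let $y=(c,\psi)$ lie in a finite-dimensional real space with Euclidean norm $|\cdot|$. The reference variables $c$ make a functional $\mathcal E(c,R)$ stationary. At that value of $c$, the excitation variables $\psi$ make a second functional $\Omega(c,\psi,R)$ stationary. Call the solution $y_0(R)$. The Born-Oppenheimer (BO) surface and trajectory are defined by

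$$V(R)=(\mathcal E+\Omega)(y_0(R),R),\qquad \ddot r=-\nabla V(r).\tag{2}$$

For a small weight $\beta>0$, put

$$F_\beta=\mathcal E+\beta\Omega,\qquad \langle y,y'\rangle_\beta=\langle c,c'\rangle+\beta\langle\psi,\psi'\rangle,\qquad g_\beta=(\mathcal E_c+\beta\Omega_c,\ \Omega_\psi).\tag{3}$$

The subscripts $c$ and $\psi$ denote derivatives. Thus $g_\beta$ is the gradient of $F_\beta$ in the weighted product, and it remains regular at $\beta=0$. Let $y_\beta(R)$ be its zero near $y_0(R)$, and let $f(\beta,R)=F_\beta(y_\beta,R)$. By stationarity $\partial_\beta f=\Omega(y_\beta,R)$, so

$$V(R)=f(0,R)+\partial_\beta f(0,R).\tag{4}$$

Write $\varepsilon=\sqrt\mu$ in atomic units, and set

$$\beta_j=j\varepsilon\quad(j=1,2,3),\qquad (b_1,b_2,b_3)=(3,-3,1)+\frac{(-5,8,-3)}{2\varepsilon}.\tag{5}$$

These weights satisfy $\sum b_j=\sum b_j\beta_j=1$ and $\sum b_j\beta_j^2=0$. For any function $G$ with a bounded third derivative, therefore,

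$$\sum_jb_jG(\beta_j)=G(0)+G'(0)+O(\varepsilon^2).\tag{6}$$

For each $j$ we take two copies $y_j^\pm$ and combine them into $z_j=y_j^++iy_j^-$. With products antilinear in the first argument, the Lagrangian is

$$\mathcal L=\frac12|\dot R|^2+\frac12\sum_jb_j\Big\{\frac\mu2|\dot z_j|_{\beta_j}^2+\gamma\varepsilon\,\mathrm{Im}\langle z_j,\dot z_j\rangle_{\beta_j}-\sum_\pm F_{\beta_j}(y_j^\pm,R)\Big\},\tag{7}$$

where $\gamma>0$ is a constant. The Euler-Lagrange equations are

$$\mu\ddot z_j+2i\gamma\varepsilon\dot z_j=-\mathcal G_j,\qquad \mathcal G_j=g_{\beta_j}(y_j^+,R)+i\,g_{\beta_j}(y_j^-,R),\tag{8}$$

$$\ddot R=\mathcal F,\qquad \mathcal F=-\frac12\sum_{j,\pm}b_j\,\partial_RF_{\beta_j}(y_j^\pm,R).\tag{9}$$

The new term in Eq. (8) acts like a magnetic field. At fixed $R$, a Hessian eigenvalue $\lambda$ produces the frequencies

$$\nu=\big(\gamma\pm\sqrt{\gamma^2+\lambda}\big)/\varepsilon.\tag{10}$$

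They are real for every $\lambda>-\gamma^2$. A single scalar thus stabilizes all directions of negative curvature, and these directions need not be known.

With time step $h=\tau\varepsilon$, central differences give the explicit scheme

$$\begin{aligned}(1+i\gamma\tau)z_j^{n+1}&=2z_j^n-(1-i\gamma\tau)z_j^{n-1}-\tau^2\mathcal G_j^n,\\ R^{n+1}&=2R^n-R^{n-1}+h^2\mathcal F^n.\end{aligned}\tag{11}$$

These are the stationarity conditions of the action (7) discretized by forward differences, so the scheme is symplectic. It is invariant under time reversal combined with $y^+\leftrightarrow y^-$.

The starting values are taken from $\zeta_\beta(R,\dot R)=\hat y^++i\hat y^-$, where

$$\hat y^\pm=y_\beta\pm\varepsilon v+\varepsilon^2u\pm\varepsilon^3p,\tag{12}$$

$$\begin{aligned}Lv&=2\gamma\dot y_\beta,\\ Lu&=-\ddot y_\beta-2\gamma\dot v-\tfrac12g''[v,v],\\ Lp&=-\ddot v+2\gamma\dot u+\tfrac13\gamma\tau^2\dddot y_\beta-g''[v,u]-\tfrac16g'''[v,v,v].\end{aligned}\tag{13}$$

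Here $L,g'',g'''$ are the first three $y$-derivatives of $g_\beta$ at $y_\beta$, and dots denote derivatives along the BO flow. These linear response equations are solved only at the start of a run.

### A. Accuracy of the trajectories

Fix a BO trajectory $r(t)$ on an interval slightly longer than $[0,t_f]$. For $R$ within a fixed distance of it, let $y_0(R)$ be continuous and assume the following.

**(H1)** The functionals have the form $\mathcal E=\frac12\langle c,\mathsf Tc\rangle+\mathcal E_1$ and $\Omega=\frac12\langle\psi,\mathsf T\psi\rangle+\Omega_1$, where $\mathsf T\ge0$ is block diagonal and independent of $R$. Define $\|y\|^2=|y|^2+\langle y,\mathsf Ty\rangle$. Within a fixed $\|\cdot\|$-distance of $y_0(R)$, the functions $\mathcal E_1,\Omega_1$ have bounded derivatives of every order in $(y,R)$. So do their $y$-gradients, regarded as maps from the norm $\|\cdot\|$ to the norm $|\cdot|$.

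**(H2)** At $y_0(R)$ the spectra of $\mathcal E_{cc}$ and $\Omega_{\psi\psi}$ lie in

$$\Sigma=[-D,-\Delta]\cup[\Delta,W],\qquad\Delta>0,$$

where $W\ge1$ and $\mathsf T\le W$.

In applications $\mathsf T$ is the kinetic energy, so $W$ grows with the basis. We call a constant *uniform* if it depends only on the bounds in (H1), on $D,\Delta,\gamma,t_f$, and on the size of the nuclear neighborhood and velocities. It depends neither on $W$ nor on the dimension of $y$.

**Theorem 1.** *Assume (H1) and (H2). Let $\gamma^2>D$ and*

$$0<\tau^2\le\min\Big\{\frac3{W+\gamma^2},\ \frac{2(\gamma^2-D)}{\gamma^4}\Big\}.\tag{14}$$

*Start Eq. (11) from $R^n=r(nh)$ and $z_j^n=\zeta_{\beta_j}(r(nh),\dot r(nh))$ for $n=0,1$. There are uniform constants $C,\mu_0>0$ such that, for $\mu\le\mu_0$ and $h\le nh\le t_f$,*

$$|R^n-r(nh)|+\Big|\frac{R^{n+1}-R^{n-1}}{2h}-\dot r(nh)\Big|+|\mathcal F^n+\nabla V(R^n)|\le C\mu.\tag{15}$$

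The proof is in Appendix A. Letting $\tau\to0$ gives the same bound for the differential equations (8) and (9).

In a fixed basis, (H1) holds for any smooth functionals. The theorem then covers Kohn-Sham response theory and nondegenerate $\Delta$SCF or state-specific multiconfiguration solutions. If a single functional $\mathcal E$ defines the state, the three pairs coincide and one pair suffices.

## III. Random phase approximation without constraints or virtual orbitals

Consider $N$ doubly occupied real orbitals, stored as an $M\times N$ matrix $\phi$ in an orthonormal basis of size $M$. Let $J[\xi]$ and $K[\xi]$ be the Coulomb and exchange matrices of a one-particle matrix $\xi$, and put $G_s=2sJ-K$. The Fock matrix is

$$\mathsf f=\hat t+\hat v(R)+G_1[\phi\phi^T],$$

where $\hat t$ is the kinetic energy and $\hat v$ the ionic potential. For singlets ($s=1$) and triplets ($s=0$) the RPA equations are

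$$\mathsf M\Psi=\omega\,\sigma_z\Psi,\qquad \mathsf M=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf B&\mathsf A\end{pmatrix},\qquad\Psi=\begin{pmatrix}X\\Y\end{pmatrix},\qquad\Psi^T\sigma_z\Psi=1.\tag{16}$$

In chemists' notation, with holes $i,j$ and particles $a,b$,

$$\mathsf A_{ai,bj}=(E_a-E_i)\delta_{ab}\delta_{ij}+2s(ai|bj)-(ab|ij),\qquad \mathsf B_{ai,bj}=2s(ai|bj)-(aj|ib).$$

As in response formulations without virtual orbitals [5], we store $X$ and $Y$ as $M\times N$ matrices. Since saddle points are now admissible, the Lagrange multipliers can be ordinary dynamical coordinates. We take

$$c=(\phi,\Lambda),\qquad\psi=(X,Y,w,\Gamma_X,\Gamma_Y),$$

where $w$ is a scalar, the other multipliers are $N\times N$ matrices, and $\Lambda$ is symmetric. With $\xi=X\phi^T+\phi Y^T$ and the nuclear repulsion $E_{nn}$, define

$$\mathcal E=E_{nn}+\mathrm{tr}\,\phi^T(\hat t+\hat v+\mathsf f)\phi-2\,\mathrm{tr}\,\Lambda(\phi^T\phi-1)+|\chi^T\phi-\phi^T\chi|^2,\tag{17}$$

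$$\begin{aligned}\Omega={}&\mathrm{tr}(X^T\mathsf fX+Y^T\mathsf fY)-\mathrm{tr}\,\Lambda(X^TX+Y^TY)+\mathrm{tr}\,\xi^TG_s[\xi]\\&-w(|X|^2-|Y|^2-1)+2\,\mathrm{tr}(\Gamma_X^T\phi^TX+\Gamma_Y^T\phi^TY).\end{aligned}\tag{18}$$

The columns of $\chi(R)$ are $N$ trial orbitals, as in the projection construction of Wannier functions [17]. The last term of Eq. (17) fixes the rotations among occupied orbitals and vanishes at the solution.

### A. Equations of motion in the RPA

Put $\Xi=G_s[\xi]$. The components of $g_\beta$ to be used in Eqs. (8) and (11) are

$$\begin{aligned}
g^\phi={}&4\big[\mathsf f\phi-\phi\Lambda+\chi(\chi^T\phi-\phi^T\chi)\big]\\
&+2\beta\big[G_1[XX^T+YY^T]\phi+\Xi^TX+\Xi Y+X\Gamma_X^T+Y\Gamma_Y^T\big],\\
g^\Lambda={}&-2(\phi^T\phi-1)-\beta(X^TX+Y^TY),\\
g^X={}&2(\mathsf fX-X\Lambda+\Xi\phi-wX+\phi\Gamma_X),\\
g^Y={}&2(\mathsf fY-Y\Lambda+\Xi^T\phi+wY+\phi\Gamma_Y),\\
g^w={}&1-|X|^2+|Y|^2,\qquad g^{\Gamma_X}=2\phi^TX,\qquad g^{\Gamma_Y}=2\phi^TY.
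\end{aligned}\tag{19}$$

They require only matrix products and the action of Fock-type operators on $N$ columns. Each copy holds $3MN+O(N^2)$ numbers. The index of the root enters only through the starting values and the lower limit on $\gamma$.

We make four assumptions near the trajectory, with bounds that do not depend on the basis.

- **(R1)** The basis is independent of $R$ and spans a subspace of $H^1(\mathbb R^3)$ on which $\hat t\le E_c$. The operator $\hat v$ and the function $E_{nn}$ are bounded together with their $R$-derivatives, as for smooth pseudopotentials.
- **(R2)** The HF solution is continuous in $R$ and has bounded kinetic energy. Its real orbital Hessian and $\mathsf M$ are both at least $a_0>0$.
- **(R3)** The root $\omega_k$ is simple and bounded, and lies at least $\eta>0$ from the other roots of the same spin.
- **(R4)** $\chi$ and its $R$-derivatives are bounded, and $\chi^T\phi\phi^T\chi\ge o^2>0$.

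**Theorem 2.** *Under (R1)–(R4), the functionals (17) and (18) give $V=E_{HF}+\omega_k$. They satisfy (H1) and (H2) with $W=4E_c+O(1)$ and all other constants independent of the basis. Consequently Eqs. (11) and (19) reproduce the BO trajectory and the relaxed forces of the $k$th RPA state to any small accuracy $\delta$ in $O(\sqrt{E_c/\delta})$ steps, each with six gradient evaluations.*

This is our principal result. Its proof is in Appendix B.

## IV. Analytical example and computational efficiency

### A. A solvable model with an unstable amplitude

Take one nuclear coordinate $q$, one orbital variable and one amplitude:

$$\mathcal E=\tfrac12Kq^2+\tfrac12a(c-q)^2,\qquad\Omega=\omega_0+\alpha qc+\tfrac12\lambda(\psi-\kappa q)^2,\qquad a>0.\tag{20}$$

A negative $\lambda$ represents the direction toward a lower root. The exact squared nuclear frequency is $K+2\alpha$, which we take to be positive.

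For $\lambda<0$, Eq. (1) has solutions that grow at a rate close to $\sqrt{|\lambda|/\mu}$. Even for $\lambda>0$ its limit as $\mu\to0$ is wrong. It gives the squared frequency $K+2\alpha-\alpha^2/a$ if $\Omega_c$ is kept, and $K+\alpha$ if it is dropped.

For the present equations, completing the square gives

$$F_\beta=\beta\omega_0+\tfrac12\Big(K+2\beta\alpha-\frac{\beta^2\alpha^2}a\Big)q^2+\tfrac12a\Big[c-\Big(1-\frac{\beta\alpha}a\Big)q\Big]^2+\tfrac12\beta\lambda(\psi-\kappa q)^2.$$

Insert $q=\cos\varpi t$ in Eq. (8), solve for the driven motion, and substitute in Eq. (9). With $x=\mu\varpi^2$ the result is

$$\varpi^2=K+2\alpha-x\Big[\Big(1-\frac{2\alpha}a\Big)m(a)+\kappa^2m(\lambda)\Big],\qquad m(l)=\frac{l(l+4\gamma^2-x)}{(l-x)^2-4\gamma^2x}.\tag{21}$$

Its slow root is

$$\varpi^2=(K+2\alpha)\Big\{1-\mu\Big[\Big(1-\frac{2\alpha}a\Big)\Big(1+\frac{4\gamma^2}a\Big)+\kappa^2\Big(1+\frac{4\gamma^2}\lambda\Big)\Big]+O(\mu^2)\Big\}.\tag{22}$$

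The limit is correct for either sign of $\lambda$. The leading error is a mass renormalization, as in ground state CP dynamics [18]. It is nonzero in general, so the order in Theorem 1 is sharp.

### B. The narrowest possible frequency band

The highest fictitious frequency $\nu_+$ limits the time step, and the lowest, $\nu_-$, must stay well above the nuclear frequencies. Their ratio therefore measures the number of steps [19]. Equation (10) gives

$$\frac{\nu_+}{\nu_-}=\frac{(\gamma+\sqrt{\gamma^2+W})(\gamma+\sqrt{\gamma^2+\Delta})}{\Delta}\ \xrightarrow{\ \gamma^2\downarrow D\ }\ \frac{2\sqrt{WD}}\Delta\Big[1+O\Big(\sqrt{\frac DW}+\frac\Delta D\Big)\Big].\tag{23}$$

We compare this with all schemes whose linearization at a stationary point with Hessian $S$ has the form

$$\ddot x+B\dot x+P(S)x=0.\tag{24}$$

Here $x$ consists of any finite number of electronic copies. The constant matrix $B$ and the matrix polynomial $P$ act on the copy index. The degree $d$ of $P$ counts the successive applications of $S$ in one force evaluation. The class contains Eq. (8), with $d=1$. It also contains folded spectrum and squared gradient functionals, with $d=2$, and polynomial preconditioning of any degree.

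We require $\det P(0)=0$, since a flat direction of the functional produces no restoring force. We also require that, for every $\lambda\in\Sigma$, all roots $\nu$ of $\det[-\nu^2-i\nu B+P(\lambda)]$ be real, with $0<\nu_-\le|\nu|\le\nu_+$.

**Theorem 3.** *Every such scheme satisfies*

$$d\,\frac{\nu_+}{\nu_-}\ge\frac{2\sqrt{(W-\Delta)(D-\Delta)}}\Delta.\tag{25}$$

*If $B=0$, $P$ is real symmetric, and $W\ge(1+4d^2)\Delta$, then also*

$$\frac{\nu_+}{\nu_-}\ge\frac W{2d^2\Delta}.\tag{26}$$

The proof is in Appendix C. For $\Delta\ll D\ll W$, Eq. (23) attains the bound (25), including the factor 2. Equation (26) applies to any conversion of the saddle into a minimum within this class, followed by ordinary CP dynamics. At fixed $d$, such a conversion widens the band by a factor at least of order $\sqrt{W/D}$.

## V. Discussion

Car-Parrinello dynamics does not require a minimum principle. A nondegenerate stationary point suffices, even when it is defined relative to a separately optimized reference. For the RPA this gives one explicit algorithm for every isolated root, with an error bound that survives the complete basis limit.

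The estimate covers fixed time intervals and prepared starting values. Its constant can grow with $t_f$, with the number of electrons, and as another root approaches. Crossings and transitions between states are not treated. As in Ref. [2], the surface omits the RPA ground state correlation energy.

The conserved energy of Eq. (7) is indefinite, and friction destroys gyroscopic stability [14]. The electronic velocities should therefore not be damped. A long run can instead be reinitialized at fixed intervals, which restores the force bound on each interval.

Theorem 3 compares schemes for a given Hessian. Mass preconditioning changes the Hessian and can be combined with any of them, in which case $W,D,\Delta$ refer to the preconditioned spectrum. We have performed no simulations, so the practical cost relative to preconditioned BO codes remains to be measured.

## Appendix A: Proof of the error estimate

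Throughout, $C$ and $c_0$ denote positive uniform constants and $\varepsilon$ is small. For $x=(x_c,x_\psi)$ put $\|x\|_\beta^2=\|x_c\|^2+\beta\|x_\psi\|^2$, so that

$$\|x\|_\beta\le\|x\|\le\beta^{-1/2}\|x\|_\beta.$$

### 1. The slow solution

Let $S$ be either Hessian in (H2). By (H1), $|(S-\mathsf T)x|\le C\|x\|$, and hence

$$\langle x,Sx\rangle\ge\tfrac12\|x\|^2-C|x|^2.\tag{A1}$$

Together with $|Sx|\ge\Delta|x|$, this gives $\|x\|\le C|Sx|$. The Jacobian $L_0$ of $g_0$ is block triangular with these Hessians on its diagonal. Its inverse is therefore uniformly bounded from $|\cdot|$ to $\|\cdot\|$.

Write $g_\beta=\mathsf Ty+n_\beta$. The equation $g_\beta(y_0+x,R)=0$ becomes

$$x=-L_0^{-1}\big[n_\beta(y_0+x)-n_0(y_0)-n_0'(y_0)x\big].$$

For small $|\beta|$ this is a contraction on a ball $\|x\|\le C|\beta|$. Thus $y_\beta$ exists, and $L^{-1}$ obeys the same kind of bound as $L_0^{-1}$.

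When we differentiate $g_\beta=0$ or Eq. (13), the operator $\mathsf T$ appears only inside $L$. The derivatives of $y_\beta$, and $v,u,p$ with their derivatives in $(\beta,R,\dot R)$, are therefore uniformly bounded in $\|\cdot\|$.

Now insert Eq. (12), evaluated on any BO arc, into the electronic part of Eq. (11) divided by $\tau^2$. Taylor expansion of the real part gives the residual

$$\varepsilon^2\partial_t^2\hat y^+-2\gamma\varepsilon\Big(\partial_t+\frac{\tau^2\varepsilon^2}6\partial_t^3\Big)\hat y^-+g_\beta(\hat y^+,R)+O(\varepsilon^4).$$

Equation (13) cancels the orders $\varepsilon$, $\varepsilon^2$ and $\varepsilon^3$. The imaginary part follows from $\varepsilon\to-\varepsilon$. The term $\mathsf Ty$ is linear and leaves no remainder, so

$$|\text{residual}|\le C\varepsilon^4.\tag{A2}$$

For the force, treat $\beta,\varepsilon,\tau$ as independent. The average $\frac12\sum_\pm\partial_RF_\beta(\hat y^\pm,R)$ is even in $\varepsilon$. It equals $\nabla_Rf(\beta,R)+\varepsilon^2\Theta$, where $\Theta$ and its $\beta$-derivatives are bounded. Apply Eq. (6) to both terms and use Eq. (4). The force on the slow solution is then $-\nabla V+O(\varepsilon^2)$.

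A small displacement $e$ changes $\partial_RF_\beta$ by at most $C(\|e_c\|+\beta\|e\|)\le C\|e\|_\beta$. Hence, if $z_j=\zeta_{\beta_j}(R,U)+e_j$ for some bounded velocity $U$,

$$|\mathcal F+\nabla V(R)|\le C\varepsilon^2+\frac C\varepsilon\sum_j\|e_j\|_{\beta_j}.\tag{A3}$$

It remains to show that the displacements stay of order $\varepsilon^3$.

### 2. A positive norm

Write $1+i\gamma\tau=\rho e^{i\theta}$ and $\gamma_\tau^2=2(\rho-1)/\tau^2$. Condition (14) implies

$$\gamma^2\ge\gamma_\tau^2\ge\gamma^2-\tfrac14\gamma^4\tau^2\ge\tfrac12(\gamma^2+D).$$

Fix $\beta=\beta_j$. The operator $A=L+\gamma_\tau^2$ is self-adjoint in the weighted product, and

$$\langle x,Lx\rangle_\beta=\langle x_c,\mathcal E_{cc}x_c\rangle+\beta\langle x_\psi,\Omega_{\psi\psi}x_\psi\rangle+O(\sqrt\beta)\|x\|_\beta^2,$$

with the Hessians taken at $y_0$. Using (H2), Eqs. (14) and (A1), and $\|x\|_\beta^2\le2W|x|_\beta^2$, we obtain

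$$c_0\|x\|_\beta^2\le\langle x,Ax\rangle_\beta\le\min\Big\{C\|x\|_\beta^2,\ \frac7{2\tau^2}|x|_\beta^2\Big\}.\tag{A4}$$

Estimating the two components of Eq. (3) separately also gives

$$\big|[g_\beta'(y',R')-g_\beta'(y,R)]x\big|_\beta\le C\big(\|y'-y\|+|R'-R|\big)\|x\|_\beta.\tag{A5}$$

For two successive complex displacements, define

$$\mathcal N(e,e')^2=\frac\rho{\tau^2}|e^{i\theta}e'-e|_\beta^2+\mathrm{Re}\langle e^{i\theta}e',Ae\rangle_\beta.\tag{A6}$$

This is the discrete energy in a rotating frame. With $x=e^{i\theta}e'-e$ and $x'=(e^{i\theta}e'+e)/2$, it equals

$$\langle x,(\rho/\tau^2-A/4)x\rangle_\beta+\langle x',Ax'\rangle_\beta.$$

By Eq. (A4), $\rho/\tau^2-A/4\ge1/(8\tau^2)$ and $\|x\|_\beta\le C|x|_\beta/\tau$. Since $|\theta|\le\gamma\tau$, it follows that $\mathcal N$ is a norm uniformly equivalent to

$$\|e\|_\beta+\|e'\|_\beta+|e'-e|_\beta/\tau.\tag{A7}$$

### 3. Propagation of the error

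Let $t_n=nh$, and let $r_n(t)$ be the short BO arc through $R^n$ at $t_n$ and $R^{n+1}$ at $t_{n+1}$. For small $h$, the map from the initial velocity of an arc to its difference quotient is close to the identity in $C^1$. The arc therefore exists and is Lipschitz in that quotient.

Measure $z_j^n$ and $z_j^{n+1}$ from the slow solution on $r_n$, and evaluate $A$ at $R^n$. Let $\mathcal N_n$ be the sum over $j$ of the norms (A6) of these displacements. Then $\mathcal N_0=0$.

Suppose that $\mathcal N_m\le\varepsilon^2$ for $m<n$. Suppose also that the nuclear positions up to $R^n$, and their difference quotients, are within $\varepsilon$ of those of $r$. Equation (A3) gives

$$d_n:=|\mathcal F^n+\nabla V(R^n)|\le C(\varepsilon^2+\mathcal N_{n-1}/\varepsilon).\tag{A8}$$

We pass from $\mathcal N_{n-1}$ to $\mathcal N_n$ in three steps.

*Changing the operator.* By Eq. (A5), moving $A$ from $R^{n-1}$ to $R^n$ multiplies each norm by at most $1+Ch$.

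*Advancing the electrons.* Let $e^{n-1},e^n,e^{n+1}$ be the displacements from the slow solution on $r_{n-1}$, continued to $t_{n+1}$. Put $x_\pm=e^{\pm i\theta}e^{n\pm1}$. Since $r_{n-1}(t_n)=R^n$, subtracting the two difference equations gives

$$\frac\rho{\tau^2}(x_+-2e^n+x_-)+Ae^n=\varrho,\qquad|\varrho|_\beta\le C(\varepsilon^4+\varepsilon\|e^n\|_\beta).\tag{A9}$$

The bound follows from Eqs. (A2) and (A5), because $\|\hat y^\pm-y_\beta\|\le C\varepsilon$ and $\|e^n\|\le C\varepsilon^{3/2}$. Take the real part of the weighted product of Eq. (A9) with $x_+-x_-$. This yields

$$\mathcal N(e^n,e^{n+1})^2-\mathcal N(e^{n-1},e^n)^2=\mathrm{Re}\langle x_+-x_-,\varrho\rangle_\beta.$$

The factor $|x_+-x_-|_\beta$ is at most $C\tau$ times the sum of the two norms. The norm therefore increases by at most

$$C\tau|\varrho|_\beta\le Ch(\varepsilon^3+\mathcal N_{n-1}).$$

*Changing the arc.* The nuclear update gives $|R^{n+1}-r_{n-1}(t_{n+1})|\le Ch^2(d_n+h^2)$. On $[t_n,t_{n+1}]$ the two arcs thus differ in phase space by at most $\ell=Ch(d_n+h^2)$.

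Let $Q(t)$ be the difference of the slow solutions on them. Then $\|\dot Q\|\le C\ell$. At $t_n$ the arcs have the same position, and the velocity enters Eq. (12) only at order $\varepsilon$. Hence $\|Q(t_n)\|\le C\varepsilon\ell$. By Eqs. (A7) and (A8) and $h/\tau=\varepsilon$, changing the arc adds at most

$$C\varepsilon\ell\le Ch(\varepsilon^3+\mathcal N_{n-1}).$$

The factor $\varepsilon$ here cancels the amplification by the weights $b_j$.

Together the three steps give

$$\mathcal N_n\le(1+Ch)\mathcal N_{n-1}+Ch\varepsilon^3.\tag{A10}$$

Thus $\mathcal N_n\le C\varepsilon^3$, and $d_n\le C\varepsilon^2$ by Eq. (A8). The nuclear error $\delta^n=R^n-r(t_n)$ satisfies

$$|\delta^{n+1}-2\delta^n+\delta^{n-1}|\le Ch^2(|\delta^n|+\varepsilon^2),\qquad\delta^0=\delta^1=0.$$

The discrete Gronwall inequality bounds it and its difference quotient by $C\varepsilon^2$. For small $\varepsilon$ these bounds are stronger than the induction hypotheses, so the induction continues to $t_f$. This proves Theorem 1. ∎

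The argument also allows $\mathcal N_0=O(\varepsilon^3)$. In particular, $p$ may be omitted from the starting values.

## Appendix B: Bounds on the RPA functional derivatives

### 1. Smoothness and the stationary point

Take $\mathsf T=4\hat t$ on $\phi$, $2\hat t$ on $X$ and $Y$, and zero on the multipliers. The remaining terms of Eqs. (17) and (18) are polynomials in $y$. Apart from the Coulomb integrals, they are multilinear forms bounded in $|\cdot|$. For the Coulomb integrals, Hardy's inequality gives

$$|(f_1f_2|f_3f_4)|\le2|\nabla f_1|\,|f_2|\,|f_3|\,|f_4|,\tag{B1}$$

and the derivative may be placed on any one of the four factors. This proves the bounds in (H1) on every $\|\cdot\|$-bounded set.

By (R4) and polar decomposition, the HF orbitals have a unique rotation for which $O=\chi^T\phi$ is symmetric and $O\ge o$. With $\Lambda=\phi^T\mathsf f\phi$, they make $\mathcal E$ stationary.

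For $X,Y$ orthogonal to $\phi$, expansion in canonical orbitals shows that the first line of Eq. (18) equals $\Psi^T\mathsf M\Psi$. Take the $k$th solution of Eq. (16) and $w=\omega_k$. The particle components of $g^X$ and $g^Y$ then vanish, and the occupied components determine $\Gamma_X$ and $\Gamma_Y$. This stationary point has $\mathcal E=E_{HF}$ and $\Omega=\omega_k$.

By (R2) and Eq. (B1), the operator $\mathsf f-\hat t$ is bounded. Thus $\Lambda$ is bounded, and so is $|\hat t\phi|$, because $\mathsf f\phi=\phi\Lambda$. The amplitudes obey $a_0|\Psi|^2\le\Psi^T\mathsf M\Psi=\omega_k$. Multiplying $g^X=g^Y=0$ by $\phi^T$ bounds $\Gamma_X$ and $\Gamma_Y$. The same equations then bound $|\hat tX|$ and $|\hat tY|$.

In a second variation, the derivative in Eq. (B1) can be placed on an unvaried factor. Each Hessian is therefore $\mathsf T$ plus an operator bounded in $|\cdot|$. This gives $D=O(1)$ and $W=4E_c+O(1)$.

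### 2. The gap

Separating the multipliers from the other variables, each Hessian has the form

$$\begin{pmatrix}H&\mathcal B^T\\ \mathcal B&0\end{pmatrix}.$$

For $\mathcal E$, the map $\mathcal B\,\delta\phi=-2(\phi^T\delta\phi+\delta\phi^T\phi)$ has the right inverse $\mathcal B^+m=-\phi m/4$ on symmetric matrices. For $\Omega$,

$$\mathcal B\,\delta\Psi=2\big(-\Psi^T\sigma_z\delta\Psi,\ \phi^T\delta X,\ \phi^T\delta Y\big),\qquad\mathcal B^+(m_0,m_1,m_2)=\tfrac12\big[(\phi m_1,\phi m_2)-m_0\Psi\big].$$

In both cases $\mathcal B^+$ and $H\mathcal B^+$ are bounded, by the estimates just obtained.

To solve $Hx+\mathcal B^Tl=f$ with $\mathcal Bx=m$, write $x=\mathcal B^+m+x_0$. The vector $x_0$ solves the problem restricted to $\ker\mathcal B$ with source $f-H\mathcal B^+m$. Then $l=(\mathcal B^+)^Tf-(H\mathcal B^+)^Tx$. It therefore suffices to bound the inverse of the restricted form.

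For $\mathcal E$, a vector in the kernel is $\delta\phi=\phi\kappa+x$, with $\kappa$ antisymmetric and $\phi^Tx=0$. By (R2) the restricted form is at least

$$a_0|x|^2+2\,|O\kappa+\kappa O+\chi^Tx-x^T\chi|^2.$$

Since $|O\kappa+\kappa O|\ge2o|\kappa|$, it is uniformly positive.

For $\Omega$, the restricted form is $2(\mathsf M-\omega_k\sigma_z)$ on particle-hole vectors with $\Psi^T\sigma_z\delta\Psi=0$. In the variable $\mathsf M^{1/2}\delta\Psi$, this condition is orthogonality to $\mathsf M^{1/2}\Psi$, and the form is

$$2\big(1-\omega_k\mathsf M^{-1/2}\sigma_z\mathsf M^{-1/2}\big).$$

Its eigenvalues on that subspace are $2(1-\omega_k/\omega_l)$ for $l\ne k$, and $2(1+\omega_k/\omega_l)$ for all $l$. Exactly $k-1$ are negative, and each has modulus at least $2\eta/(\omega_k+\eta)$. The restricted inverse therefore has norm at most $(\omega_k+\eta)/(2a_0\eta)$.

Thus $\Delta$ is independent of the basis. Taking $\mu$ proportional to $\delta$ and the largest $\tau$ allowed by Eq. (14) proves Theorem 2. ∎

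## Appendix C: Proof of the frequency bounds

The first argument adapts methods used to bound the rates of matrix iterations and optimization algorithms [20]. For a finite union of real intervals $I$, let $\mathfrak g_I$ be the Green function of its complement with pole at infinity. It is continuous and subharmonic in the plane, harmonic off $I$ and zero on $I$. At infinity it equals $\log|\lambda|+O(1)$.

We may assume $D,W>\Delta$ and $\nu_+>\nu_-$. Take $I=[-\nu_+,-\nu_-]\cup[\nu_-,\nu_+]$. The map $\nu\mapsto\nu^2$ reduces this set to one interval and gives $\mathfrak g_I(0)=\mathrm{artanh}(\nu_-/\nu_+)$. For complex $\lambda$, define

$$U(\lambda)=\max\{\mathfrak g_I(\nu):\det[-\nu^2-i\nu B+P(\lambda)]=0\}.$$

The roots are continuous in $\lambda$ and locally holomorphic away from finitely many points. Hence $U$ is continuous and subharmonic. It vanishes on $\Sigma$. At infinity the roots are $O(|\lambda|^{d/2})$, so $U-\frac d2\mathfrak g_\Sigma$ is bounded above.

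The maximum principle gives $U\le\frac d2\mathfrak g_\Sigma$. Since $\nu=0$ is a root at $\lambda=0$,

$$\frac{\nu_-}{\nu_+}\le\mathfrak g_I(0)\le U(0)\le\frac d2\,\mathfrak g_\Sigma(0).\tag{C1}$$

Inside the gap, the standard formula for two intervals is

$$\mathfrak g_\Sigma'(s)=\frac{s_0-s}{\sqrt{(\Delta^2-s^2)(s+D)(W-s)}},$$

where $s_0\in(-\Delta,\Delta)$ is the position of the maximum. Integrating from $s_0$ to the nearer edge of the gap gives

$$\mathfrak g_\Sigma(0)\le\frac1{\sqrt{(D-\Delta)(W-\Delta)}}\int_0^\Delta\frac{s\,ds}{\sqrt{\Delta^2-s^2}}=\frac\Delta{\sqrt{(D-\Delta)(W-\Delta)}}.$$

With Eq. (C1) this proves Eq. (25).

For Eq. (26), choose a unit null vector $x_0$ of $P(0)$ and put $q(\lambda)=x_0^TP(\lambda)x_0$. Then $q(0)=0$ and $\nu_-^2\le q\le\nu_+^2$ on $\Sigma$. The second difference at $-\Delta,0,\Delta$ shows that $q''\ge2\nu_-^2/\Delta^2$ somewhere in the gap.

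Chebyshev's extremal inequality [21], applied from $[\Delta,W]$, bounds $|q|$ on $[-\Delta,W]$ by

$$\nu_+^2\,T_d\Big(1+\frac{4\Delta}{W-\Delta}\Big)\le\nu_+^2\cosh\sqrt2<3\nu_+^2,$$

where $T_d$ is the Chebyshev polynomial. Markov's inequality [21] states that $\max|q''|\le\frac13d^2(d^2-1)\max|q|$ on $[-1,1]$. Rescaled to $[-\Delta,W]$, it gives $|q''|\le4d^4\nu_+^2/W^2$. Comparing the two bounds on $q''$ proves Eq. (26). ∎
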